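# The Universality of Nash Equilibria in Limit-Average Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets occur as the set of Nash equilibrium payoffs of a finite concurrent game with limit-average objectives. For every number $k\ge2$ of players, they are exactly the bounded analytic subsets of $\mathbb R^k$. If rewards must be rational, they are exactly the bounded effectively analytic ($\Sigma^1_1$) sets. Terminal rewards suffice in both cases. Moreover, every bounded analytic set of reals occurs as the intersection of a line with the payoff set of a turn-based three-player terminal-reward game. As a consequence, deciding whether some equilibrium has a payoff between given thresholds is $\Sigma^1_1$-complete, even for one fixed game of this kind. This strengthens the theorem of Ummels and Wojtczak that the problem is not recursively enumerable for 14 players.

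## 1 Introduction

A concurrent game describes finitely many agents who steer a finite system together, each with her own objective. When the objectives are long-run averages of rewards, a game may have no Nash equilibrium, or it may have many with different payoffs. The basic object of study is therefore its set of equilibrium payoffs.

The decision problem NE asks whether this set meets a given box. Ummels and Wojtczak [14] proved that NE is not recursively enumerable, even for turn-based 14-player games in which only terminal states carry rewards. Their theorem does not say how undecidable NE is, whether the difficulty can already arise within a single game, or what the payoff sets look like. We answer these questions as follows.

1. For each $k\ge2$, the payoff sets of $k$-player games are exactly the bounded analytic subsets of $\mathbb R^k$. All of them arise from terminal rewards on one arena, which depends only on $k$.
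2. For each $k\ge 2$, the payoff sets of $k$-player games with rational rewards are exactly the bounded $\Sigma^1_1$ subsets of $\mathbb R^k$.
3. Every bounded analytic set of reals is a section of the payoff set of a turn-based three-player terminal-reward game. For a $\Sigma^1_1$ set, rational rewards suffice.
4. NE is $\Sigma^1_1$-complete. Hardness holds for one fixed turn-based three-player terminal-reward game, so that the thresholds are the only input.

The first two results involve no auxiliary players and no projection. For instance, some two-player game with rational rewards has $(\pi,e)$ as its only equilibrium payoff. The third result has to speak about sections, because a turn-based game always has a pure finite-state equilibrium [13]. With rational rewards, the payoff of such an equilibrium is rational.

### Related work

After [14], undecidability was shown with fewer players in neighbouring models. Bouyer, Markey and Stan [3] need three players in concurrent games with unobserved actions. Das et al. [5] need five players for pure strategies in games with chance moves, a model also studied in [15]. We know of no published improvement of the number 14 for turn-based games without chance moves. On the positive side, Brice, Henzinger and Thejaswini [4] solve an approximate version of NE for stopping games in exponential time.

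Payoff sets have been characterised for games in strategic form. With two players they are the nonempty finite unions of closed rectangles [10]. With three or more they are the nonempty compact semi-algebraic sets, as shown by Vigeral [16]; see also Datta [6]. Our first result is the counterpart for limit-average games.

Several ideas below come from earlier work. From [14] we take the use of exit moves to bound continuation payoffs, and the use of Everett's game [7] to rule out equilibria. The description of payoffs by self-supporting sets goes back to [1], and martingales that keep one coordinate fixed at each step to [2]. The rotors of Section 6 are modelled on the cyclic game of Flesch, Thuijsman and Vrieze [8]. Jeż and Okhotin [9] represented the $\Sigma^1_1$ sets of integers by greatest solutions of set equations. We use different equations, over the reals and without sums of two unknowns.

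## 2 Concurrent Games

We use the model of [14]. A *game* $\mathcal G$ has players $0,\dots,k-1$, whose indices are read modulo $k$, and a finite set $S$ of states. At each state, every player picks one of finitely many actions, and the action profile determines the next state. Player $i$ has a reward function $r_i\colon S\to\mathbb R$, and her payoff from a play with states $s_0s_1\dots$ is
$$\phi_i=\liminf_{n\to\infty}\frac1n\sum_{j<n}r_i(s_j).$$
The *arena* is the game without its rewards. A game is *rational* if its rewards are.

A state is *terminal* if it cannot be left. In a *terminal-reward game*, all other states have reward $0$. A game is *turn-based* if at each state at most one player has a choice. This player *controls* the state and picks a successor.

### Strategies

A *strategy* maps each history of states and action profiles to a probability distribution over the player's available actions. A strategy profile and an initial state induce a probability measure on plays. The *payoff* of the profile is the expectation of $(\phi_0,\dots,\phi_{k-1})$. A history $h$ is *consistent* with the profile if it has positive probability. In that case, $u(h)$ denotes the payoff conditional on $h$.

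## 3 Nash Equilibria

A profile is a *Nash equilibrium* if no player can raise her payoff by changing only her own strategy. We write $E(\mathcal G,s)\subseteq\mathbb R^k$ for the set of payoffs of equilibria from $s$. The problem NE is the following:

> Given a rational game $\mathcal G$, a state $s$ and vectors $\bar x,\bar y\in(\mathbb Q\cup\{\pm\infty\})^k$, is there $u\in E(\mathcal G,s)$ with $\bar x\le u\le\bar y$?

If $h$ is consistent with an equilibrium, then a profitable change after $h$ is profitable from the start. This gives two standard facts.

- **(N1)** The continuation after $h$ is an equilibrium.
- **(N2)** Each action that player $i$ uses with positive probability after $h$ gives her exactly $u_i(h)$.

**Example 1** ([7]; see [14, Example 1]). In the game $\mathcal H_N(i,j)$, where $N>0$, players $i$ and $j$ choose between actions $a$ and $b$. After $(a,a)$ they choose again. After $(b,b)$ the game ends with reward $-N$ for $i$ and $N$ for $j$. Otherwise it ends with $N$ for $i$ and $-N$ for $j$.

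By playing $b$ with probability $\epsilon>0$ in each round, player $i$ secures $(1-2\epsilon)N$ and holds $j$ to $-(1-2\epsilon)N$. However, against any strategy of $i$, player $j$ can obtain more than $-N$. She plays $a$ until the first round, if any, in which $i$ gives $b$ positive probability, and then she plays $b$. Hence the game has no equilibrium.

## 4 Analytic Sets

A set is *effectively closed* if its complement is the union of a recursively enumerable family of basic open sets. A subset of $\mathbb R^k$ is *analytic* if it is the projection of a closed subset of $\mathbb R^k\times\mathbb N^{\mathbb N}$. It is $\Sigma^1_1$ if this closed set can be chosen effectively closed. We use the following standard facts (see [12]).

- Existential quantification over a sequence of reals turns a Borel condition into an analytic one, and an arithmetical condition into a $\Sigma^1_1$ one.
- There are a $\Sigma^1_1$-complete subset of $\mathbb N$ and a $\Sigma^1_1$ subset of $[0,1]$ that is not Borel.
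- For effectively closed subsets of a rational box, emptiness is semi-decidable and projections are effectively closed, both uniformly.

**Proposition 2.** *The set $E(\mathcal G,s)$ is bounded and analytic, and it is $\Sigma^1_1$ if $\mathcal G$ is rational. Moreover, NE is in $\Sigma^1_1$.*

*Proof.* Boundedness is clear. View a profile $\sigma$ as a sequence of reals, and fix a player $i$. For $1\le n\le m$, let $f_{n,m}(\sigma)$ be the expectation of $\min_{n\le l\le m}\frac1l\sum_{j<l}r_i(s_j)$. This is a polynomial in finitely many entries of $\sigma$. By bounded convergence, the payoff of $i$ is $\sup_n\inf_m f_{n,m}(\sigma)$.

The strategies $\tau$ of player $i$ form a compact space, on which $f_{n,m}(\sigma_{-i},\tau)$ is continuous and non-increasing in $m$. Therefore
$$\sup_\tau\sup_n\inf_m f_{n,m}(\sigma_{-i},\tau)=\sup_n\inf_m\max_\tau f_{n,m}(\sigma_{-i},\tau).$$
The inner maximum is attained by a pure strategy, so it is a maximum of finitely many polynomials. Thus "$\sigma$ is an equilibrium with payoff $u$" is a Borel condition. For rational games it is arithmetical, uniformly in the game. It remains to quantify over $\sigma$, and for NE also over $u$. ∎

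For the converse, we first represent closed sets. A *system* has finitely many variables, which range over subsets of $[1,\infty)$. Each variable $Y$ has one equation, of one of the forms
$$Y=[c,c'],\qquad Y=Y'\cup Y'',\qquad Y=Y'\cap Y'',\qquad Y=(aY'+[b,b'])\cap[1,\infty).$$
Here $1\le c\le c'$ are real, while $a>0$ and $b\le b'$ are rational. The system is *rational* if all $c,c'$ are rational too. It has a greatest solution, which contains every family of sets that satisfies the equations with $\subseteq$ in place of $=$. The components of the greatest solution are *defined* by the system. We prove the following theorem in the appendix.

**Theorem 3.** *Every closed set $C\subseteq[1,2]$ is defined by a system that is the same for all $C$, except for one equation $Y=[\xi,\xi]$. If $C$ is effectively closed, it is defined by a rational system.*

Next, we reduce analytic sets to closed subsets of $[1,2]$. Fix $d\ge0$, and put $I=[\frac25,\frac49]$, $J=[\frac13,1]$ and $Q=I\times[0,1]^d$. For $n\in\mathbb N$, let $e(n)\in\{0,1\}^d$ list the last $d$ binary digits of $n$, and set
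$$h_n(x)=\frac{1+4^{-n}x}{2},\qquad H_n(x,v)=\bigl(h_n(x),\,2v-e(n)\bigr).$$
Given $C\subseteq[1,2]$, let $W(C)$ be the greatest set $W\subseteq J\times[0,1]^d$ such that for each $(x,v)\in W$ there is an $n$ with
$$1/h_n(x)\in C\quad\text{and}\quad H_n(x,v)\in W.$$

**Lemma 4.** *For every analytic set $X\subseteq Q$ there is a closed set $C\subseteq[1,2]$ with $W(C)\cap Q=X$. If $X$ is $\Sigma^1_1$, then $C$ can be chosen effectively closed.*

*Proof.* Write $X$ as the projection of a closed set whose complement is a union of basic open sets. Each of these is given by an open box and a word over $\mathbb N$. For $\nu\in\mathbb N^*$, let $F_\nu$ be $Q$ minus all boxes that are paired with a prefix of $\nu$. The sets $F_\nu$ are compact and shrink as $\nu$ is extended. A point lies in $X$ if and only if it lies in $F_\nu$ for all prefixes $\nu$ of some infinite sequence.

For a nonempty word $w=n_1\dots n_m$, put $h_w=h_{n_m}\circ\dots\circ h_{n_1}$, and define $H_w$ likewise. Let $\bar w$ arise from $w$ by replacing each letter $n$ with $\lfloor n/2^d\rfloor$. Let $P_w$ be the projection to the first coordinate of the compact set
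$$K_w=\{z\in F_{\bar w}: H_w(z)\in\mathbb R\times[0,1]^d\}.$$
With $U=(\frac13,\frac12)$, define
$$C=\Bigl\{y\in[1,2]: 1/y\notin\bigcup_w h_w(U\setminus P_w)\Bigr\}.$$
This set is closed, and it is effectively closed in the effective case.

The maps $h_n$ are injective, and $U,h_0(J),h_1(J),\dots$ are pairwise disjoint subsets of $J$. Hence the intervals $h_w(U)$ are pairwise disjoint. For $x\in I$, it follows that $1/h_w(x)\in C$ if and only if $x\in P_w$.

Let $(x,v)\in X$. Choose $n_1n_2\dots$ so that the numbers $\lfloor n_j/2^d\rfloor$ form a sequence witnessing this, and the vectors $e(n_j)$ give binary expansions of the entries of $v$. Then $(x,v)\in K_w$ for all prefixes $w$, so $(x,v)\in W(C)$.

Conversely, let $(x,v)\in W(C)\cap Q$. There is a sequence whose prefixes $w_m$ of length $m$ satisfy $x\in P_{w_m}$ and $H_{w_m}(x,v)\in J\times[0,1]^d$. Pick $v^m$ with $(x,v^m)\in K_{w_m}$. Then $\|v^m-v\|_\infty\le2^{-m}$, and $(x,v^m)\in F_{\bar w_j}$ for all $j\le m$. Thus $(x,v)$ lies in every $F_{\bar w_j}$, and so in $X$. ∎

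## 5 Simultaneous Moves

In this section, we prove the characterisation for concurrent games.

**Theorem 5.** *Let $k\ge2$ and $X\subseteq\mathbb R^k$.*

1. *$X=E(\mathcal G,s)$ for some $k$-player game if and only if $X$ is bounded and analytic.*
2. *$X=E(\mathcal G,s)$ for some rational $k$-player game if and only if $X$ is bounded and $\Sigma^1_1$.*

*In both cases $\mathcal G$ can be chosen to be a terminal-reward game. In the first case, its arena can be chosen to depend only on $k$.*

Before the proof, we show that games can impose constraints on each player's payoff separately. Call $R\subseteq\mathbb R^{1+m}$ *fractional* if there is a finite nonempty set $V\subseteq\mathbb R^{1+m}\times(0,\infty)^m$ with
$$R=\{(f_0,f_1/g_1,\dots,f_m/g_m):(f_0,\dots,f_m,g_1,\dots,g_m)\in\operatorname{conv}V\}.$$
In particular, every nonempty polytope is fractional.

A *network* has finitely many nodes, some of which are *marked*. Each node has a finite nonempty set of *rules*. A rule consists of nodes $t_1,\dots,t_m$, where $m\ge0$, and fractional sets $R_0,\dots,R_{k-1}\subseteq\mathbb R^{1+m}$. A family of sets $X_t\subseteq\mathbb R^k$, indexed by the nodes, is *supported* if every $u\in X_t$ meets two conditions:

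- $u_0>-1$ if $t$ is marked;
- for some rule of $t$ there are $v^j\in X_{t_j}$ with $(u_i,v^1_i,\dots,v^m_i)\in R_i$ for all $i$.

We denote the greatest supported family by $(\operatorname{val}(t))_t$.

**Lemma 6.** *For every network there is a terminal-reward game $\mathcal G$ with states $s_t$ such that $E(\mathcal G,s_t)=\operatorname{val}(t)$ for all nodes $t$. The game is rational if the sets $V$ are, and its arena does not depend on the coordinates of their points.*

*Proof.* The game has *ordinary* terminal states, described below. Let $M\ge1$ be an integer that bounds their rewards in absolute value.

*Traps.* In the trap $T(i,c)$, player $i+1$ has two choices, where $N=2\max(|c|,M)$. She can enter $\mathcal H_N(i,i+1)$, or end the game with reward $c$ for $i$ and $-2N$ for herself. By Example 1 with $\epsilon=\frac14$, player $i$ can secure $c$ and can hold $i+1$ to $-M$. Player $i+1$ can hold $i$ to $c$. In an equilibrium she would enter $\mathcal H_N(i,i+1)$, so by (N1) the trap has no equilibrium.

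*Nodes.* At $s_t$, if $t$ is marked, player 0 may first leave for $\mathcal H_1(1,0)$. Next, players 0 and 1 simultaneously name a rule of $t$. If they agree, the play moves to the state of that rule. Otherwise it moves to $T(0,-M)$.

*Rules.* Consider a rule, and let $V_i$ describe $R_i$. Multiplying $f_j$ and $g_j$, for $j\ge1$, by a small constant, we may assume that $g_1+\dots+g_m\le\frac12$ on $V_i$. At the state of the rule, player $i$ has the following actions: *links* $1,\dots,m$, an idle action, the *points* of $V_{i-1}$, and $2m+2$ *checks*.

For an action $a$ of player $i+1$, let $f^i_j(a)$ and $g^i_j(a)$ be twice the corresponding coordinates of $a$ if $a\in V_i$, and $0$ otherwise. The checks of player $i$ stand for the following functions on the actions of player $i+1$:
$$\pm\bigl(\mathbf 1_{V_i}-\tfrac12\bigr),\qquad \pm\bigl(\mathbf 1_{\{j\}}-g^i_j\bigr)\quad(1\le j\le m).$$
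An action profile $(a_i)_i$ is resolved as follows.

- If only player $i$ plays a check $\chi$, it leads to a copy of $T\bigl(i,\,f^i_0(a_{i+1})+(2M+2)\chi(a_{i+1})\bigr)$. If several players play checks, it leads to $T(0,0)$.
- If everybody plays link $j$, it leads to $s_{t_j}$.
- Otherwise it leads to an ordinary terminal state. There, player $i$ receives $f^i_0(a_{i+1})-f^i_j(a_{i+1})$ if all players other than $i+1$ played link $j$, and $f^i_0(a_{i+1})$ if there is no such $j$.

Suppose that the players use mixed actions $p_0,\dots,p_{k-1}$ without checks, and that the payoff after the common link $j$ is $v^j$. Write $p=p_{i+1}$, and extend functions linearly to mixed actions. A point or the idle action gives player $i$ the payoff $f^i_0(p)$. Link $j$ gives her
$$f^i_0(p)+\bigl(p(j)\,v^j_i-f^i_j(p)\bigr)\prod_{l\ne i,i+1}p_l(j).\tag{1}$$

*The sets $E(\mathcal G,s_t)$ are supported.* Take an equilibrium from $s_t$ with payoff $u$. By (N1), it almost surely avoids all traps and all copies of Example 1. Hence $u_i\le M$ for all $i$, players 0 and 1 name one rule with probability 1, and no checks are played. If $t$ is marked, then $u_0>-1$ by Example 1.

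By switching to a check $\chi$, player $i$ can secure $f^i_0(p)+(2M+2)\chi(p)$. If $p(V_i)=0$, the check $\frac12-\mathbf 1_{V_i}$ would give her $M+1$. So every player plays some point with positive probability, and (N2) gives $u_i=f^i_0(p)$. It follows that $\chi(p)\le0$ for all checks, that is,
$$p(V_i)=\tfrac12,\qquad p(j)=g^i_j(p)\quad(1\le j\le m).\tag{2}$$
Thus the numbers $f^i_j(p)$ and $g^i_j(p)$ are the coordinates of a point of $\operatorname{conv}V_i$, and all links have positive probability. By (N1), $v^j\in E(\mathcal G,s_{t_j})$. By (N2) and (1), $v^j_i=f^i_j(p)/g^i_j(p)$. Hence $(u_i,v^1_i,\dots,v^m_i)\in R_i$.

*Every $u\in\operatorname{val}(t)$ is an equilibrium payoff.* The players maintain a target vector, initially $u$. All targets lie in $[-M,M]^k$, because twice the first coordinate of each point of $V_i$ is an ordinary reward. At a node, the players select a rule and vectors $v^j$ that support the current target. Player $i+1$ writes the point of $\operatorname{conv}V_i$ that witnesses membership in $R_i$ as a convex combination. She plays each point with half its coefficient, plays the links according to (2), and idles with the remaining probability. After the common link $j$, the target becomes $v^j$.

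A player who deviates into a trap is held to the bound stated above. If player 0 leaves for $\mathcal H_1(1,0)$, she is held to her current target, which is possible because it exceeds $-1$.

Evaluate each subsequent node by its target. By (1) and (2), no action then gives a player more than her current target, and the prescribed actions give exactly the target. Whatever a single player does, a rule state leads to another node with probability at most $\frac12$. After $n$ rule states, the error of this evaluation is therefore $O(2^{-n})$. So the profile has payoff $u$, and no deviation is profitable. ∎

*Proof of Theorem 5.* Necessity is Proposition 2. For sufficiency, let $d=k-1$ and assume first that $X\subseteq Q$. Take $C$ from Lemma 4. For $e\in\{0,1\}^d$, let $A_e=\{4^n:e(n)=e\}$. This set is defined by $A_e=\{\min A_e\}\cup4^{2^d}A_e$. By Theorem 3, one system defines $C$ and all sets $A_e$.

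Introduce a node $[Y]$ for each variable $Y$. In its rules, $R_i=\{0\}$ for $i\ge1$. The remaining data are as follows, where $\Delta_n$ is the diagonal of $[0,1]^n$.

- For $Y=[c,c']$, there is one rule, with $m=0$ and $R_0=[1/c',1/c]$.
- For $Y=Y'\cup Y''$, there are two rules, with nodes $[Y']$ and $[Y'']$ respectively, and $R_0=\Delta_2$.
- For $Y=Y'\cap Y''$, there is one rule, with nodes $[Y'],[Y'']$ and $R_0=\Delta_3$.
- For an affine equation, there is one rule, with node $[Y']$ and
$$R_0=\Bigl\{\Bigl(x,\frac{ax}{1-q}\Bigr):0\le x\le1,\ bx\le q\le b'x,\ ax\le1-q\Bigr\}.$$

The last set is fractional, since $1-q>0$ on the polygon of parameters. For $x=1/y$ and $q=\gamma x$, its second entry is $1/y'$, where $y=ay'+\gamma$ and $y'\ge1$. So for $x>0$ the rules transcribe the equations. Hence $(x,0,\dots,0)\in\operatorname{val}([Y])$ if and only if $1/x\in Y$, whenever $x>0$.

Add a marked node $o$ with one rule, in which $m=0$, $R_0=[-1,0]$ and $R_i=\{0\}$ for $i\ge1$. Its value is $(-1,0]\times\{0\}^d$. Add a node $t^*$ with one rule for each $e\in\{0,1\}^d$. This rule has nodes $t^*,[C],[A_e],o$ and the sets
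$$R_0=\Bigl\{\Bigl(x,\frac{1+q}2,\frac{1+q}2,\frac qx,\frac{q-x}x\Bigr):x\in J,\ 0\le q\le x\Bigr\},$$
$$R_i=\{(v,2v-e_i,0,0,0):e_i\le2v\le e_i+1\}\qquad(1\le i\le d).$$
The node $o$ forces $q>0$. The node $[A_e]$ then forces $q=4^{-n}x$ for some $n$ with $e(n)=e$, so that $(1+q)/2=h_n(x)$. Comparing with the definition of $W(C)$, we obtain $\operatorname{val}(t^*)=W(C)$.

Finally, let $X$ be any bounded analytic set. Choose a rational box containing $X$, and map it onto $Q$ by an affine bijection in each coordinate. Apply the construction to the image of $X$. Add a node whose only rule has node $t^*$ and, as $R_i$, the graph of the $i$th bijection. Its value is $X$, and Lemma 6 yields the game.

The network depends on $X$ only through $\xi$ and the endpoints of these graphs, so the arena is fixed. If $X$ is $\Sigma^1_1$, we use a rational system instead. ∎

## 6 Turn-Based Games

We now turn to games with three players and no simultaneous moves.

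**Theorem 7.** *For every bounded analytic set $X\subseteq\mathbb R$, there are a turn-based three-player terminal-reward game $(\mathcal G,s)$ with non-negative rewards and an integer $c$ such that*
$$X=\{x:(x+c,c,c)\in E(\mathcal G,s)\}.$$
*If $X$ is $\Sigma^1_1$, the game can be chosen rational.*

### Guards

A *guarded game* is a turn-based three-player terminal-reward game whose non-terminal states may carry *guards* of the form $u_i\ge\gamma$. A profile is *balanced* if it satisfies the following conditions.

- **(B1)** It reaches a terminal state almost surely.
- **(B2)** For each consistent history $h$, the vector $u(h)$ satisfies the guards of the last state of $h$.
- **(B3)** If $h$ and $ht$ are consistent and player $i$ moves after $h$, then $u_i(ht)=u_i(h)$.

Let $B(s)$ be the set of payoffs of balanced profiles from $s$. The continuation of a balanced profile after a consistent history is again balanced.

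To show that $u\in B(s)$, it suffices to give a profile with (B1) and a bounded *labelling* of its consistent histories by vectors. The initial label must be $u$, and the label at a terminal state must be its reward vector. Every other label must be the average of the next ones, and the labels must obey (B2) and (B3). By martingale convergence, the labels are then the vectors $u(h)$.

**Lemma 8.** *For every guarded game and state $s$, there are an integer $c>0$ and a turn-based three-player terminal-reward game $(\mathcal G,s')$ with rewards in $[0,2c]$ such that*
$$E(\mathcal G,s')\setminus\{(0,0,0),(2c,2c,2c)\}=B(s)+(c,c,c).$$
*The game is rational if all rewards and guards are.*

*Proof.* Add an integer $c$ to all terminal rewards and guards, so large that they come to lie in $[1,2c-1]$. Give every state exactly one guard per player, using $u_i\ge1$ by default. Add terminal states $\bot$ and $\top$, which pay $0$ and $2c$ respectively to everybody.

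Put a path of five new states in front of each old state, and redirect all moves into that state to the start of its path. Let $s'$ be the start of the path in front of $s$. At the first two states of a path, players 0 and 1 respectively may move to $\bot$. At the other three, each player $i$ in turn may move to a *side state*. There, player $i+1$ chooses between $\top$ and a terminal state that pays $\gamma$ to everybody, where $u_i\ge\gamma$ is the guard of the old state.

Given a balanced profile, let the players follow it and walk along the new paths. If player $i$ enters a side state, she is paid $\gamma$. If she moves to an old successor that had probability $0$, another player moves to $\bot$ on the next path.

Now let player $i$ use any strategy. By (B3), the process $u_i(h)$, stopped at the last consistent history, is a bounded martingale. Her payoff is at most its limit: this holds by (B2) if she enters a side state, and in all other cases the payoff is either equal to the limit or $0$. So the profile is an equilibrium.

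Conversely, take an equilibrium whose payoff is neither of the two excluded vectors. If one entry of $u(h)$ is $0$, then all are, and the same holds for $2c$. By (N2), either property passes from a consistent history to its predecessor. So no consistent history has either property.

Thus $\bot$ is avoided. By (N1) so are the side states, whose only equilibrium payoff is that of $\top$. The guards hold because player $i$ could secure $\gamma$ by entering a side state, and (B3) is (N2). Finally, $u(h)\ge(1,1,1)$ for all consistent $h$, and $u(h)$ converges almost surely to the payoff of the play. This gives (B1). ∎

### Junctions and rotors

A number $y>0$ will be stored as the payoff
$$\langle y\rangle_\ell=(-1/y,\ell,\ell),$$
where the integer $\ell$ is called the *level*. Guards give only lower bounds, so we keep track of the states at which equality is forced.

- A state $s$ is an *$\ell$-port* if every $u\in B(s)$ has $u_2\ge\ell$, with equality whenever $u_0<0$ and $u_1=\ell$.
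- A state $s$ is *$\ell$-flat* if every $u\in B(s)$ has $u_1,u_2\ge\ell$, and $u_2=\ell$ whenever $u_0<0$.

Every $\ell$-flat state is an $\ell$-port. A *segment* of level $\ell$ is a state at which player 1 chooses between terminal rewards $(x,\ell,\ell)$ and $(x',\ell,\ell)$. It is $\ell$-flat, and its set $B$ is the line segment between these vectors.

A *junction* of level $\ell$ is controlled by player 0 and has the guards $u_0\ge-1$ and $u_2\ge\ell$. An $\vee$-junction has one or two $\ell$-flat successors. An $\wedge$-junction has two flat successors, of levels $\ell-j$ and $\ell+j$ for some $j\ne0$.

**Lemma 9.** *A junction of level $\ell$ is an $\ell$-port. Suppose that a balanced profile from it has payoff $\langle y\rangle_\ell$. Then $y\ge1$, and each successor chosen with positive probability has continuation payoff $\langle y\rangle_{\ell'}$, where $\ell'$ is its level. At an $\wedge$-junction, both successors have probability $\frac12$.*

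*Proof.* Let the payoff $u$ have $u_0<0$. By (B3), the continuation payoff $u'$ of each chosen successor has $u'_0=u_0$. Hence $u'_1\ge u'_2=\ell'$. Averaging gives $u_1\ge u_2\ge\ell$. If $u_1=\ell$, all these inequalities are equalities, and the average level of the chosen successors is $\ell$. The bound $y\ge1$ is the first guard. ∎

A *rotor* of level $\ell$ has a sign $\varepsilon=\pm1$, rational parameters $\alpha>0$ and $0<\beta_1\le\beta_2$, and an *exit* $t$, which must be an $\ell$-port. We describe payoffs by the coordinates $w=\varepsilon(u-P)$, with $P$ as in the following table. If $\mathbf e_0,\mathbf e_1,\mathbf e_2$ are the unit vectors, then $\langle y\rangle_\ell$ has coordinates $\mathbf e_0/z(y)$.

| Sign | $P$ | $z(y)$ | Permitted inputs | Guard at $s_{i+1}$, for $i=0,1,2$ |
|---|---|---|---|---|
| negative | $(0,\ell,\ell)$ | $y$ | $y>0$ | $w_i\le0$ |
| positive | $(-2,\ell,\ell)$ | $y/(2y-1)$ | $y\ge1$ | $w_{i+1}\ge\min(1,1/\alpha)$ |

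Both kinds of guard are lower bounds on $u$. For a positive rotor we also require $\beta_1=\beta_2$ and $\alpha(\frac12-\beta_1)\ge\frac12$.

The rotor has states $s_0,\dots,s_3$. Its entry $s_0$ has the guards $u_1,u_2\ge\ell$, and $s_3$ leads only to $t$. For $i\le2$, player $i-1$ controls $s_i$ and moves either to $s_{i+1}$ or to a terminal state. With $\theta=\beta_1/3$, the terminal rewards have the following coordinates:
$$\frac{\mathbf e_0-\mathbf e_1}{\theta}\ \text{ at }s_0,\qquad\frac{\mathbf e_1-\mathbf e_2}{\theta}\ \text{ at }s_1,\qquad\frac{\mathbf e_2-\mathbf e_0/\alpha}{\beta_j-2\theta}\quad(j=1,2)\ \text{ at }s_2.$$

**Lemma 10.**

1. *The entry of a negative rotor is $\ell$-flat, and that of a positive rotor is an $\ell$-port.*
2. *Let a balanced profile from $s_0$ have payoff $\langle y\rangle_\ell$, where $y$ is permitted. Then, for some $\beta\in[\beta_1,\beta_2]$, it passes from $s_0$ to the exit with probability $1-\beta/z(y)>0$. Its continuation payoff there is $\langle y'\rangle_\ell$, where*
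$$z(y')=\alpha\,(z(y)-\beta).$$
3. *Conversely, for each permitted $y$ and each $\beta\in[\beta_1,\beta_2]$ with $\beta<z(y)$, the rotor has a labelling with these payoffs and this probability.*

*Proof.* Let $w$ be the payoff of a balanced profile at $s_i$, where $i\le2$. Let $p$ be the probability that it moves to a terminal state from $s_i$. Suppose that $w_i>0$ if the rotor is negative, and that $w_{i+1}=0$ if it is positive. Then $w$ violates the guard of $s_{i+1}$, so $p>0$. By (B3), this gives $w_{i-1}=0$. The case $i=0$ proves 1.

Call $w$ *regular* at $s_i$ if $w_i>0$ and $w_{i+1}=0$. In this case $p>0$ and $w_{i-1}=0$, as just shown. The terminal rewards at $s_i$ have a negative coordinate $i+1$. So $p<1$, and the continuation $w'$ has $w'_{i+1}>0$. By (B3), it also has $w'_{i-1}=0$. Hence $w'$ is regular at $s_{i+1}$.

Now start with $\mathbf e_0/z$, where $z=z(y)$. Regularity propagates, so the payoffs at $s_1$ and $s_2$ are multiples of $\mathbf e_1$ and $\mathbf e_2$. The averaging equations give the termination probabilities $\theta/z$ at $s_0$ and $\theta/(z-\theta)$ at $s_1$. They give the payoffs $\mathbf e_1/(z-\theta)$ at $s_1$ and $\mathbf e_2/(z-2\theta)$ at $s_2$.

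The terminal rewards chosen at $s_2$ average to $(\mathbf e_2-\mathbf e_0/\alpha)/(\beta-2\theta)$ for some $\beta\in[\beta_1,\beta_2]$. Thus the payoff $w'$ at the exit satisfies $w'_1=0$ and
$$(1-p)\,w'_0=\frac{p}{\alpha(\beta-2\theta)},\qquad(1-p)\,w'_2=\frac1{z-2\theta}-\frac p{\beta-2\theta}.$$

We claim that player 0's payoff at the exit is negative. For a negative rotor, it equals $-w'_0<0$. For a positive rotor, we have $\beta<\frac12<z$, and $w'_2\ge0$ because the exit is a port. Hence $p\le(\beta-2\theta)/(z-2\theta)$. This gives $w'_0\le1/(\alpha(z-\beta))<2$, which proves the claim.

Since the exit is a port, it follows that $w'_2=0$. Therefore $p=(\beta-2\theta)/(z-2\theta)$ and $w'=\mathbf e_0/(\alpha(z-\beta))$. The three probabilities of continuing multiply to $1-\beta/z$. This proves 2.

For 3, use the same probabilities and vectors. They satisfy (B3) and the guards; for a positive rotor, this uses $z\le1$. ∎

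Thus a negative rotor maps $y$ to $\alpha(y-\beta)$. A positive rotor maps $y$ to the number $y'>\frac12$ given by
$$\frac1{4y'-2}=\frac{\alpha}{4y-2}+\delta,\qquad\text{where }\delta=\alpha\bigl(\tfrac12-\beta\bigr)-\tfrac12.\tag{3}$$
A positive rotor is passed with probability at most $1-\beta$. A negative rotor, by contrast, is passed with probability close to 1 when $y$ is large.

### The reduction

Let $a>0$ and $b\le b'$ be rational, and let $t$ be an $\ell'$-port. A *channel* from level $\ell$ to $t$ consists of five gadgets in sequence, where $A>1$ is rational:

1. a negative rotor of level $\ell$ for $y\mapsto2y-1$;
2. a junction of level $\ell$ that leads to gadget 3 and, if $\ell'\ne\ell$, also to a segment of level $2\ell-\ell'$ with $x=-1$ and $x'=0$;
3. a negative rotor of level $\ell'$ for $y\mapsto2y-1$;
4. a positive rotor of level $\ell'$ with $\alpha=A$ and $\delta=0$;
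5. a negative rotor of level $\ell'$ with exit $t$, with $\alpha=A/(4a)$, and with $\beta$ ranging over the numbers $\frac12+(4\gamma-\frac72)/A$ for $\gamma\in[b,b']$.

We take $A$ so large that all these values of $\beta$ are positive. The entry of a channel is $\ell$-flat. For $y\ge1$, the first four gadgets turn $y$ into $\frac12+(4y-\frac72)/A$. So the channel turns $\langle y\rangle_\ell$ into $\langle(y-\gamma)/a\rangle_{\ell'}$ for some $\gamma\in[b,b']$. Conversely, every such outcome with $y>\gamma$ has a labelling. An *identity channel* has $a=1$ and $b=b'=0$.

*Proof of Theorem 7.* Assume first that $X\subseteq-I$. Apply Lemma 4 with $d=0$ to $-X$, and take a system that defines the resulting set $C$. For each variable $Y$, introduce a junction $[Y]$ of level 0.

- For $Y=[c,c']$, its only successor is the segment from $\langle c\rangle_0$ to $\langle c'\rangle_0$.
- For a union, it is an $\vee$-junction with identity channels to $[Y']$ and $[Y'']$.
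- For an intersection, it is an $\wedge$-junction with identity channels from level $-1$ to $[Y']$ and from level $1$ to $[Y'']$.
- For an affine equation, its only successor is a channel with the parameters $a,b,b'$ to $[Y']$.

We claim that, for $y>0$,
$$\langle y\rangle_0\in B([Y])\iff y\in Y.\tag{4}$$
By Lemmas 9 and 10, the sets described on the left satisfy the equations with $\subseteq$. This proves one direction. For the other, follow the greatest solution and label the gadgets accordingly. The labels are bounded, since every rotor has output at least $\frac12$. Every cycle contains a positive rotor, so (B1) holds.

Now add four parts.

- $K$ is a channel for $y\mapsto y+1$ from level 1 to $L$.
- $L$ is an $\vee$-junction of level 0 with two branches. The *loop* is a negative rotor for $y\mapsto4(y-\frac34)$ with exit $L$. The *way out* has level 0 throughout and ends in $V$. It consists of a channel for $y\mapsto y-\frac12$, a positive rotor with $\alpha=4$ and $\beta=\frac18$, and a negative rotor for $y\mapsto8(y-\frac12)$.
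- $V$ is an $\wedge$-junction of level 0. Its successors are $K$ and an identity channel from level $-1$ to $[C]$.
- $s$ is an $\wedge$-junction of level 0. Its successors are $K$ and a segment of level $-1$ on which player 0's payoff ranges over $-I$.

Suppose that $K$ is entered with $y=1/x$, where $x\in J$. After $n$ turns of the loop, the number stored at $L$ is $4^ny+1$. By (3) with $\delta=1$, the way out transforms this number into
$$\frac{2\cdot4^ny}{1+4^ny}=\frac1{h_n(x)}.$$

We claim that, for $x\in J$,
$$\langle1/x\rangle_1\in B(K)\iff x\in W(C).\tag{5}$$

(⇒) Take a balanced profile with this payoff. Suppose that it never chooses the way out with positive probability. Once at $L$, it then stays in the loop forever with probability
$$\prod_{n\ge0}\Bigl(1-\frac{3}{4(4^ny+1)}\Bigr)>0,$$
which contradicts (B1). So it reaches $V$ with payoff $\langle1/h_n(x)\rangle_0$ for some $n$. By Lemma 9 and (4), we have $1/h_n(x)\in C$ and $\langle1/h_n(x)\rangle_1\in B(K)$. Hence the set of all such $x$ has the property that defines $W(C)$, and is contained in $W(C)$.

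(⇐) Choose $n$ with $1/h_n(x)\in C$ and $h_n(x)\in W(C)$. Turn the loop $n$ times, take the way out, and randomise uniformly at $V$. Continue by (4) in one branch, and repeat with $h_n(x)$ in the other. The labels are again bounded. Each round is finite and returns to $K$ with probability at most $\frac12$, so (B1) holds.

Finally, let $(x,0,0)\in B(s)$. The entry of $K$ has the guard $u_1\ge1$, so the segment is chosen with positive probability. By (B3), $x\in-I$. Now Lemma 9 and (5) give $-x\in W(C)$. Conversely, every $x\in-I$ with $-x\in W(C)$ is obtained by randomising uniformly at $s$. Thus
$$\{x:(x,0,0)\in B(s)\}=X.$$

An arbitrary bounded $X$ is the image of a subset of $-I$ under an increasing rational affine map. Applying this map to player 0's terminal rewards and guards transforms $B(s)$ in the same way, by (B1). Lemma 8 now yields the game. If $X$ is $\Sigma^1_1$, all data can be chosen rational. ∎

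**Corollary 11.** *NE is $\Sigma^1_1$-complete. It remains so for one fixed turn-based three-player terminal-reward game.*

*Proof.* Membership is Proposition 2. Let $A\subseteq\mathbb N$ be $\Sigma^1_1$-complete, and apply Theorem 7 to $X=\{1/(n+1):n\in A\}$. Then $n\in A$ if and only if the thresholds $\bar x=\bar y=(c+1/(n+1),c,c)$ can be met. ∎

**Corollary 12.** *There is a rational turn-based three-player terminal-reward game whose set of equilibrium payoffs is not Borel.*

*Proof.* Apply Theorem 7 to a bounded $\Sigma^1_1$ set that is not Borel, and recall that sections of Borel sets are Borel. ∎

## 7 Conclusion

Being bounded and analytic is the only restriction on the set of equilibrium payoffs of a concurrent limit-average game with at least two players. With rational rewards, the only further restriction is effectivity. Turn-based games with three players already realise every such set of reals on a line, and one of them makes NE $\Sigma^1_1$-complete.

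Some questions about turn-based games are not addressed here. We have not treated two players, or sections of dimension greater than one. Also, Corollary 11 uses both lower and upper thresholds, whereas the 14-player reduction of [14] needs only a lower one.

## Appendix

Here we prove Theorem 3. All sets are intersected with $[1,\infty)$. By adding variables, we may use nested expressions, the empty set, and sets that have already been defined.

Consider an equation
$$Y=Y_0\cup\bigcup_j f_j(Y\cap D_j),$$
where the $f_j$ are increasing affine maps with $f_j(y)\ge y+1$. It has only one solution, because every chain of preimages in $[1,\infty)$ is finite. In particular, $Y=\{r\}\cup(Y+m)$ defines the progression $r+m\mathbb N$ for integers $r,m\ge1$. We write $\mathbb N_+=1+\mathbb N$. The equations
$$S=\{1\}\cup2S\cup3S,\qquad N=(5+6\mathbb N)\cup(7+6\mathbb N)\cup2N\cup3N$$
define $S=\{2^a3^b:a,b\in\mathbb N\}$ and $N=\mathbb N_+\setminus S$.

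**Lemma 13.** *Every set $R\subseteq S$ is defined by a system that depends on $R$ only through one equation $Y=[\xi,\xi]$. If $S\setminus R$ is recursively enumerable, then $R$ is defined by a rational system.*

*Proof.* Take a deterministic counter machine. As in [11], encode counter values $c_1,c_2,\dots$ by the number $\prod_j p_j^{c_j}$, where $p_j$ is the $j$th prime. Given a defined set $O$, introduce a variable $Y_q$ for each state $q$ of the machine.

- If $q$ increments counter $j$ and goes to $q'$, put $Y_q=Y_{q'}/p_j$.
- If $q$ decrements counter $j$ and goes to $q'$ when possible, and otherwise goes to $q''$, put
$$Y_q=p_j(Y_{q'}\cap\mathbb N_+)\cup\bigl(Y_{q''}\cap\{n\in\mathbb N_+:p_j\nmid n\}\bigr).$$
- If $q$ is the halting state, put $Y_q=O$.

In the greatest solution, a code lies in $Y_q$ if and only if the run from $q$ with these counter values is infinite or halts with a code in $O$. Let $q_0$ be the initial state.

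If $S\setminus R$ is recursively enumerable, take $O=\emptyset$ and a machine that halts on input $(a,b)$ exactly when $2^a3^b\notin R$. Then $R=S\cap Y_{q_0}$.

For arbitrary $R$, fix a computable pairing function $\kappa\colon\mathbb N^2\to\mathbb N$. Take a machine that writes $\kappa(a,b)$ to the third counter, clears all other counters and halts. With $A=\{\kappa(a,b):2^a3^b\in R\}$, it suffices to define $O=\{5^m:m\in A\}$. Put
$$\theta_m=\sum_{n\in A,\ n\ge m}5^{m-n-1},\qquad\xi=1+\theta_0.$$
If $m\in A$, then $\theta_m\in[\frac15,\frac14]$ and $\theta_{m+1}=5\theta_m-1$. Otherwise, $\theta_m\in[0,\frac1{20}]$ and $\theta_{m+1}=5\theta_m$. Let $D_0=\mathbb N_++[0,\frac1{20}]$ and $D_1=\mathbb N_++[\frac15,\frac14]$. Then
$$T=\{\xi\}\cup5(T\cap D_0)\cup\bigl(5(T\cap D_1)-1\bigr)$$
defines $T=\{5^m+\theta_m:m\in\mathbb N\}$. Hence $O=\mathbb N_+\cap\bigl((T\cap D_1)+[-\frac14,0]\bigr)$. ∎

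*Proof of Theorem 3.* Replacing $C$ by $(C+1)/2$, we may assume that $C\subseteq[1,\frac32]$. For $s\in S$, let $s^+$ be the next element of $S$. The multiples of the irrational number $\log_23$ are dense modulo 1, so $s^+/s\to1$ as $s\to\infty$. Put
$$R=\{s\in S:[s,s^+]\text{ meets }2^jC\text{ for some }j\in\mathbb N\}.$$
Only finitely many $j$ matter for each $s$. So $S\setminus R$ is recursively enumerable if $C$ is effectively closed. Define $R$ by Lemma 13, and add the equations
$$G=R\cup\bigl(N\cap(G+1)\bigr),\qquad D=G+[0,1],\qquad Y=D\cap\tfrac12Y.$$
The set $G$ consists of the integers $n$ with $s\le n<s^+$ for some $s\in R$. Hence $D=\bigcup_{s\in R}[s,s^+]$, and
$$Y=\{y\ge1:2^my\in D\text{ for all }m\in\mathbb N\}.$$

We claim that $C=Y\cap[1,\frac32]$. The inclusion from left to right is immediate from the definition of $R$. Conversely, let $y\in Y\cap[1,\frac32]$. For each $m$, the number $2^my$ shares an interval $[s,s^+]$ with a number $2^{j_m}c_m$, where $c_m\in C$. Therefore $2^{j_m-m}c_m/y\to1$. Since $c_m/y\in[\frac23,\frac32]$, we have $j_m=m$ for all large $m$. So $c_m\to y$, and $y\in C$ because $C$ is closed. ∎
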